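\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\TAR}{\mathrm{TAR}}
\newcommand{\tar}{\leftrightarrow}
\newcommand{\bs}{\setminus}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{A Short Proof for Independent Set Reconfiguration\\ in Cographs and Their Generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The TAR-Reachability problem asks whether one independent set of a graph can be turned into another by single vertex additions and removals, passing only through independent sets with at least $k$ vertices. Bonsma proved that it can be decided in time $O(n^2)$ on cographs, and more generally on graphs built by disjoint unions and complete joins from arbitrary base graphs, once certain data about the base graphs are given. We give a short proof of the general theorem. It rests on one fact about the disjoint union of two graphs: the numbers of vertices that a largest reachable set has in the two parts form the least solution of a pair of inequalities. The same fact yields Bonsma's characterization of reachability, and his bound of $4n-2k$ on the length of shortest reconfiguration sequences in cographs.
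\end{abstract}

\section{Introduction}
\label{sec:intro}

In a reconfiguration problem, one feasible solution has to be turned into another by small modifications, none of which may destroy feasibility; see~\cite{JvdH13} for a survey. For independent sets, the vertices of the current set are pictured as {\em tokens}. In the {\em token addition and removal (TAR)} model, a step places or lifts one token, and the number of tokens may never fall below a threshold $k$. In the {\em token jumping (TJ)} model, a step relocates one token. In both models reachability is PSPACE-complete~\cite{IDH11}, also on perfect graphs~\cite{KMM12}.

Bonsma~\cite{B14} showed that on cographs both problems can be solved in time $O(n^2)$, which settled a question of Kami\'{n}ski, Medvedev and Milani\v{c}~\cite{KMM12}. His main theorem (Theorem~\ref{thm:alg} below) is more general, since the leaves of the cotree may carry arbitrary graphs. Its proof passes through some twenty auxiliary statements. These include two lemmas on rerouting sequences around a module, a characterization of {\em maximum stable tuples}, and two loop invariants. A further construction, that of {\em short universal sequences}, gives a linear bound on the diameter of the components of the solution graph.

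Two later papers offer other approaches. The shortest earlier argument that we know is due to Bonamy and Bousquet~\cite{BB14}, who obtain a linear time algorithm. They encode maximal independent sets by subtrees of the cotree, improve them greedily in a prescribed order, and use a rerouting argument to show that the outcome is canonical. Their proof treats cographs only, so it does not give the general theorem. Belmonte, Hanaka, Lampis, Ono and Otachi~\cite{BHLOO} solve the problem on graphs of bounded modular-width. They compute largest reachable sets by a procedure that deletes irrelevant vertices while maintaining eight invariants.

\paragraph{New proof and techniques}
We prove Bonsma's main theorem in full generality and with the same running time. Joins are trivial, so everything depends on the disjoint union of two graphs. There, tokens gained in one part allow more tokens to be lifted in the other part, which may lead to further gains, and so on. The earlier proofs follow this process forward from the initial set. We start instead at a largest reachable set, where no gain is possible. A single invariant then shows that the two parts evolve separately, each with a fixed threshold. Since steps are reversible, this applies in particular to the way back to the initial set. The two thresholds can be found by a linear search. Thus the proof of the theorem needs no modules, no rerouting around them, no canonical forms and no analysis of an improvement procedure.

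Several ingredients are not new. The table of largest reachable sizes, the rule for joins, and the scheme of a bottom up pass followed by a top down pass are from~\cite{B14}. Our {\em least caps} carry the information of Bonsma's maximum stable tuples in another form. Arguments about the first step that violates a bound, like the one in Lemma~\ref{lem:cap}, occur in all of~\cite{B14,BB14,BHLOO}. Belmonte et al.\ also work with largest reachable sets and reduce disconnected instances to their components, so Lemma~\ref{lem:reach} is close to that step of~\cite{BHLOO}. Our contribution is Lemma~\ref{lem:least}, together with the short derivation of all the results from it.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:outline} gives an example and states the two main theorems. These are proved in Sections~\ref{sec:lemmas}--\ref{sec:summary}, without using any outside result. Section~\ref{sec:classes} applies them to graph classes, Section~\ref{sec:diameter} proves the diameter bound, and Section~\ref{sec:discussion} concludes.

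\section{Preliminaries}
\label{sec:prelim}

\paragraph{Token addition and removal}
Let $G$ be a graph, with independence number $\alpha(G)$, and let $k$ be an integer. The graph $\TAR_k(G)$ has a vertex for every independent set of $G$ of size at least $k$. Two sets are adjacent if their symmetric difference is a single vertex. A walk in $\TAR_k(G)$ is a {\em $k$-sequence}, and $I\tar_k J$ means that $I$ and $J$ lie in the same component of $\TAR_k(G)$. We allow negative thresholds. For $k\le 0$ we have $\TAR_k(G)=\TAR_0(G)$, and this graph is connected through the empty set.

For an independent set $I$ with $|I|\ge k$, let
\[
\mu_k(I)=\max\{|J| : I\tar_k J\}.
\]
So $\mu_k(I)\ge |I|$, and $\mu_k(I)=\alpha(G)$ if $k\le 0$. We call $I$ a {\em $k$-peak} if $\mu_k(I)=|I|$, that is, if $I$ is a largest set in its component.

Statements about token jumping will follow from the next lemma.

\begin{lem}[\cite{KMM12}]
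\label{lem:TJ}
Two independent sets of size $k$ can be transformed into each other by at most $m$ token jumps if and only if they are connected by a $(k-1)$-sequence of length at most $2m$.
\end{lem}

\paragraph{Cographs and generalized cotrees}
A {\em generalized cotree} for $G$ is a rooted binary tree $T$ in which every node $u$ carries a nonempty induced subgraph $G_u$ of $G$, with vertex set $V_u$. The root $r$ carries $G$. Every inner node $u$ has two children $v$ and $w$, where $V_v$ and $V_w$ partition $V_u$. Either no edges run between $V_v$ and $V_w$ ($u$ is a {\em union node}), or all possible edges do ($u$ is a {\em join node}). A leaf $u$ is {\em trivial} if $|V_u|=1$. If all leaves are trivial, then $T$ is a {\em cotree} and $G$ is a {\em cograph}.

For $I\subseteq V(G)$ we write $I_u=I\cap V_u$. Expressions such as $\mu_\ell(I_u)$ and $I_u\tar_\ell J_u$ always refer to the graph $G_u$. Likewise, if $G$ is the disjoint union of $G_1$ and $G_2$, then $I_i=I\cap V(G_i)$ is regarded as a set in the graph $G_i$.

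\section{Example and Proof Outline}
\label{sec:outline}

\paragraph{Example}
Let $G$ be the disjoint union of $G_1=K_{3,4}$ and $G_2=K_{1,2}$, and let $I$ consist of the smaller sides of both, so $|I_1|=3$ and $|I_2|=1$. If $k=2$, we can move to the larger side of $G_2$. Only after this can we afford to empty $G_1$ and move to its larger side. If $k=3$, the first improvement is still possible, but the second is not. Indeed, $G_2$ never holds more than two tokens, so $G_1$ always keeps a token, and therefore never holds more than three. We now make this kind of certificate general.

\paragraph{Proof outline and definitions}

\begin{defi}
\label{def:cap}
Let $G$ be the disjoint union of $G_1$ and $G_2$, and let $I$ be an independent set of $G$ with $|I|\ge k$. A pair of integers $(a,b)$ with $a\ge |I_1|$ and $b\ge |I_2|$ is a {\em $k$-cap} for $I$ if
\[
\mu_{k-b}(I_1)\le a \qquad\mbox{and}\qquad \mu_{k-a}(I_2)\le b .
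\]
\end{defi}

Both values are defined, because $k-b\le |I_1|$ and $k-a\le |I_2|$. We will see that there is a least $k$-cap $(a,b)$, that $\mu_k(I)=a+b$, and that the reachability question for $G$ splits into one for $G_1$ with threshold $k-b$ and one for $G_2$ with threshold $k-a$. In the example, the least $k$-caps for $k=4,3,2$ are $(3,1)$, $(3,2)$ and $(4,2)$. Applying these facts at every union node gives the main theorem of~\cite{B14}.

\begin{thm}
\label{thm:alg}
Suppose we are given a generalized cotree $T$ for an $n$-vertex graph $G$, an integer $k$, and independent sets $A$ and $B$ of $G$. Suppose that for every nontrivial leaf $u$ we are also given
\begin{itemize}
\item the values $\mu_\ell(I_u)$, for $I\in\{A,B\}$ and $0\le \ell\le |I_u|$, and
\item whether $A_u\tar_\ell B_u$, for $0\le \ell\le\min\{|A_u|,|B_u|\}$.
\end{itemize}
Then $A\tar_k B$ can be decided in time $O(n^2)$.
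\end{thm}

Bonsma derives this from a characterization of reachability in terms of the numbers
\[
\lambda^I_k(u)=\min\{|J_u| : I\tar_k J\}.
\]
Our algorithm does not need the characterization, but it follows from the same lemmas.

\begin{thm}
\label{thm:char}
Let $A$ and $B$ be independent sets of size at least $k$ in a graph $G$ with generalized cotree $T$. Then $A\tar_k B$ is equivalent to the conjunction of the following conditions.
\begin{enumerate}
\item $\lambda^A_k(u)=\lambda^B_k(u)$ at every node $u$.
\item $A_u\tar_\ell B_u$ with $\ell=\lambda^A_k(u)$ at every leaf $u$.
\end{enumerate}
\end{thm}

\section{Join and Union Lemmas}
\label{sec:lemmas}

\begin{propo}
\label{propo:join}
If $G$ is the complete join of $G_1$ and $G_2$, then $\alpha(G)=\max\{\alpha(G_1),\alpha(G_2)\}$, and for $k\ge 1$ the graph $\TAR_k(G)$ is the disjoint union of $\TAR_k(G_1)$ and $\TAR_k(G_2)$.
\end{propo}

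\begin{proof}
Every independent set lies within $G_1$ or within $G_2$. For $k\ge 1$, adjacent sets of $\TAR_k(G)$ are nonempty and nested, so they lie within the same one.
\end{proof}

In the rest of this section and in Section~\ref{sec:DP}, $G$ is the disjoint union of two arbitrary graphs $G_1$ and $G_2$, and $I$, $A$, $B$ are independent sets of $G$ of size at least $k$. A sequence in one part can be carried out while the tokens in the other part stay in place:
\begin{equation}
\label{eq:lift}
\mbox{if } I_1\tar_{k-|I_2|} Z \mbox{ in } G_1, \mbox{ then } I\tar_k Z\cup I_2 \mbox{ in } G.
\end{equation}
This takes the same number of steps, and also holds with the parts exchanged. Caps provide a converse.

\begin{lem}
\label{lem:cap}
Let $(a,b)$ be a $k$-cap for $I$, and let $I\tar_k J$. Then $I_1\tar_{k-b}J_1$ and $I_2\tar_{k-a}J_2$. Consequently, $|J_1|\le a$ and $|J_2|\le b$.
\end{lem}

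\begin{proof}
The last sentence follows from the preceding one and Definition~\ref{def:cap}. The claim holds for $J=I$. Suppose it holds for $J$, and let $J'$ be a neighbor of $J$ in $\TAR_k(G)$, say with $J'_2=J_2$. Then $|J'_1|\ge k-|J_2|\ge k-b$. So $J'_1$ is a neighbor of $J_1$ in $\TAR_{k-b}(G_1)$, and the claim holds for $J'$.
\end{proof}

The key step is to apply this lemma from a peak back to $I$.

\begin{lem}
\label{lem:least}
Let $X$ be a $k$-peak with $I\tar_k X$, and let $a=|X_1|$ and $b=|X_2|$.
\begin{enumerate}
\item[(i)] $X_1$ is a $(k-b)$-peak with $I_1\tar_{k-b}X_1$, and $X_2$ is a $(k-a)$-peak with $I_2\tar_{k-a}X_2$. Hence $\mu_{k-b}(I_1)=a$ and $\mu_{k-a}(I_2)=b$.
\item[(ii)] $(a,b)$ is a $k$-cap for $I$, and every $k$-cap $(a',b')$ for $I$ has $a'\ge a$ and $b'\ge b$.
\end{enumerate}
\end{lem}

\begin{proof}
If $X_1$ were not a $(k-b)$-peak, then by~(\ref{eq:lift}) a larger set could be reached from $X$. Similarly, $X_2$ is a $(k-a)$-peak. So $(a,b)$ is a $k$-cap for $X$, and Lemma~\ref{lem:cap} applied to $X\tar_k I$ gives (i). By (i), $(a,b)$ is also a $k$-cap for $I$. For any $k$-cap $(a',b')$ for $I$, Lemma~\ref{lem:cap} applied to $I\tar_k X$ gives $a\le a'$ and $b\le b'$.
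\end{proof}

We call $(a,b)$ the {\em least $k$-cap} for $I$. By (ii) it does not depend on the choice of $X$, and it is the same for all sets in the component of $I$. Note that $\mu_k(I)=a+b$.

\section{Dynamic Programming Rules}
\label{sec:DP}

The bottom up rule finds the least cap from the $\mu$-values of the two parts.

\begin{lem}
\label{lem:search}
For $a'=|I_1|,|I_1|+1,\ldots$ in turn, set $b'=\mu_{k-a'}(I_2)$ and test whether $\mu_{k-b'}(I_1)\le a'$. The first pair $(a',b')$ that passes is the least $k$-cap for $I$, and it is found after at most $|V(G_1)|+1$ tests.
\end{lem}

\begin{proof}
Let $(a,b)$ be the least $k$-cap. A pair that passes is a $k$-cap, so it has $a'\ge a$. For $a'=a$, Lemma~\ref{lem:least}(i) shows that $b'=b$ and that the pair passes. Finally, $a\le |V(G_1)|$.
\end{proof}

The top down rule uses the least cap to split the reachability question.

\begin{lem}
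\label{lem:reach}
Let $(a,b)$ be the least $k$-cap for $A$. Then $A\tar_k B$ if and only if $(a,b)$ is also the least $k$-cap for $B$, $A_1\tar_{k-b}B_1$, and $A_2\tar_{k-a}B_2$.
\end{lem}

\begin{proof}
If $A\tar_k B$, then the least caps agree, and Lemma~\ref{lem:cap} gives the rest. Conversely, choose $k$-peaks $X$ and $Y$ with $A\tar_k X$ and $B\tar_k Y$. By Lemma~\ref{lem:least}, both have $a$ vertices in $G_1$ and $b$ vertices in $G_2$, and
\[
X_1\tar_{k-b}A_1\tar_{k-b}B_1\tar_{k-b}Y_1, \qquad X_2\tar_{k-a}A_2\tar_{k-a}B_2\tar_{k-a}Y_2 .
\]
Two applications of~(\ref{eq:lift}) give $X\tar_k Y_1\cup X_2\tar_k Y$.
\end{proof}

\section{The Algorithm and the Main Theorems}
\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $|A|,|B|\ge k$. The tree has fewer than $2n$ nodes, so all numbers $|V_u|$, $|A_u|$ and $|B_u|$ can be found in time $O(n)$.

\medskip\noindent
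{\em Bottom up.} For $I\in\{A,B\}$, every node $u$ and $0\le\ell\le |I_u|$, we compute $\mu_\ell(I_u)$. Negative thresholds are looked up at $0$. At a trivial leaf the value is $1$, and at the other leaves it is given. At a join node we use Proposition~\ref{propo:join}: for $\ell=0$ we take the larger of the children's values, and for $\ell\ge 1$ we take the value of the child that contains $I_u$. At a union node we find and store the least $\ell$-cap $(a,b)$ for $I_u$ using Lemma~\ref{lem:search}, with the child that has fewer vertices in the role of $G_1$. Then $\mu_\ell(I_u)=a+b$.

Suppose the children of a node have $p$ and $q$ vertices, where $1\le p\le q$. The node then takes time $O((p+q+1)(p+1))=O(pq)$. Here $pq$ is the number of vertex pairs that are separated at this node. Each pair is separated at most once, so the total time is $O(n^2)$.

\medskip\noindent
{\em Top down.} Given a node $u$ and $\ell\le\min\{|A_u|,|B_u|\}$, we decide whether $A_u\tar_\ell B_u$ as follows, starting with $u=r$ and $\ell=k$. If $\ell\le 0$, the answer is yes. Otherwise:
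\begin{itemize}
\item At a trivial leaf the answer is yes, since $A_u=B_u$. At any other leaf it is given.
\item At a join node, answer no if $A_u$ and $B_u$ lie in different children. Otherwise continue in their common child with threshold $\ell$.
\item At a union node, answer no if the least $\ell$-caps for $A_u$ and $B_u$ differ. If both are $(a,b)$, continue in the first child with threshold $\ell-b$ and in the second with threshold $\ell-a$. Answer yes if both answers are yes, and no otherwise.
\end{itemize}
This is correct by Proposition~\ref{propo:join} and Lemma~\ref{lem:reach}. The new thresholds are in the required range by the remark after Definition~\ref{def:cap}. Each node is visited at most once, for constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $A\tar_k B$, then the same sets are reachable from $A$ and $B$, which gives Condition~1. Restricting a $k$-sequence from $A$ to $B$ to $V_u$, and omitting repetitions, gives Condition~2.

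For the converse we use induction on $T$. Removing tokens shows that $\lambda^A_k(r)=\max\{k,0\}$. So the claim is clear if $r$ is a leaf, and it is also clear if $k\le 0$. Assume that $k\ge 1$ and that $r$ has children $v$ and $w$.

Let $r$ be a join node, say with $A\subseteq V_v$. By Proposition~\ref{propo:join}, $\lambda^A_k(v)=k\ge 1$, so Condition~1 forces $B\subseteq V_v$. The components of $A$ and $B$ are then components of $\TAR_k(G_v)$, and induction applies.

Let $r$ be a union node, and let $(a,b)$ and $(a',b')$ be the least $k$-caps for $A$ and $B$. Then
\[
\{J_v : A\tar_k J\}=\{Z : A_v\tar_{k-b}Z \mbox{ in } G_v\}.
\]
Here $\subseteq$ is Lemma~\ref{lem:cap}, and $\supseteq$ follows from Lemma~\ref{lem:least}(i) by applying~(\ref{eq:lift}) to a peak reachable from $A$. So on the subtree rooted at $v$, the function $\lambda^A_k$ equals the function $\lambda^{A_v}_{k-b}$ of the graph $G_v$. The same holds for $B$ and $b'$. Condition~1 at $v$ now says that $\max\{k-b,0\}=\max\{k-b',0\}$; call this number $\ell$. Both conditions thus hold for $A_v$ and $B_v$ with threshold $\ell$, and induction gives $A_v\tar_\ell B_v$. Hence $A_v\tar_{k-b}B_v$, and $a=\mu_\ell(A_v)=\mu_\ell(B_v)=a'$ by Lemma~\ref{lem:least}(i). By symmetry $A_w\tar_{k-a}B_w$ and $b=b'$, so Lemma~\ref{lem:reach} yields $A\tar_k B$.
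\end{proof}

\section{Graph Classes}
\label{sec:classes}

For completeness we derive the applications given in~\cite{B14}, by the same arguments as there. A cotree of a cograph can be computed in time linear in the number of vertices and edges~\cite{CPS85}, and it has no nontrivial leaves. So Theorem~\ref{thm:alg} and Lemma~\ref{lem:TJ} give the following.

\begin{corol}
On cographs with $n$ vertices, reachability can be decided in time $O(n^2)$, both in the TAR model and in the TJ model.
\end{corol}

For the second application we use two facts about chordal graphs. Their independence number can be computed in polynomial time~\cite{Gav72}. Moreover, in a graph without induced cycles of even length, any two independent sets of equal size are connected by token jumps~\cite{KMM12}.

\begin{corol}
Let $\GG$ be a class closed under induced subgraphs, on which TAR-Reachability and the values $\mu_\ell(I)$ can be computed in polynomial time. Then TAR-Reachability can be decided in polynomial time on the graphs built from members of $\GG$ by disjoint unions and complete joins. In particular, this holds when $\GG$ is the class of chordal graphs.
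\end{corol}

\begin{proof}
Build a generalized cotree for $G$ by splitting every leaf graph that is disconnected or has a disconnected complement, for as long as possible. Let $H$ be one of the final leaf graphs. In a generalized cotree for $G$ with leaf graphs in $\GG$, take the lowest node $u$ with $V(H)\subseteq V_u$. This node is a leaf, since $H$ and its complement are connected. So $H\in\GG$, and the data for Theorem~\ref{thm:alg} can be computed in polynomial time.

Now let $H$ be chordal and $\ell\ge 0$. An inclusion-maximal independent set $I$ of size $\ell$ is isolated in $\TAR_\ell(H)$, so $\mu_\ell(I)=\ell$. Every other vertex of $\TAR_\ell(H)$ can reach a set of size $\ell+1$. By the second fact above and Lemma~\ref{lem:TJ}, these other vertices form a single component, on which $\mu_\ell$ equals $\alpha(H)$. Both required computations therefore take polynomial time.
\end{proof}

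\section{A Linear Bound on the Diameter}
\label{sec:diameter}

Let $T$ be a cotree for a cograph $G$. We climb to a peak using the replacement move of Bonamy and Bousquet~\cite{BB14}. As in~\cite{B14}, the bound comes from the fact that no removed vertex is used again.

Fix a maximum independent set $S(u)$ of every $G_u$ as follows. At a leaf, $S(u)=V_u$. At a union node with children $v$ and $w$, $S(u)=S(v)\cup S(w)$. At a join node, $S(u)$ is the larger of $S(v)$ and $S(w)$, with ties broken arbitrarily. Then
\begin{equation}
\label{eq:nested}
S(x)\cap V_y\subseteq S(y) \quad\mbox{whenever $x$ is an ancestor of $y$.}
\end{equation}
Call a node $x$ {\em $k$-improving} for an independent set $I$ if $|I\bs V_x|\ge k$ and $(I\bs V_x)\cup S(x)$ is an independent set that is larger than $I$. The {\em move at $x$} is the $k$-sequence that first removes $I_x\bs S(x)$ and then adds $S(x)\bs I_x$.

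\begin{lem}
\label{lem:climb}
Let $k$ be an integer.
\begin{enumerate}
\item[(i)] If $I$ is an independent set with $|I|\ge k$ that is not a $k$-peak, then some node is $k$-improving for $I$.
\item[(ii)] If $X$ and $Y$ are $k$-peaks with $X\tar_k Y$, then their distance in $\TAR_k(G)$ is at most $|X|+|Y|$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $T$. If $k\le 0$, take the root for (i), and pass through the empty set for (ii). Let $k\ge 1$. If the root is a leaf, then $\TAR_k(G)$ has at most one vertex. If it is a join node, apply Proposition~\ref{propo:join} and induction. So let $G$ be the disjoint union of the graphs $G_1$ and $G_2$ of the two children.

(i) By Lemma~\ref{lem:cap}, $(|I_1|,|I_2|)$ is not a $k$-cap for $I$. By symmetry we may thus assume that $I_1$ is not a $(k-|I_2|)$-peak. Induction gives a $(k-|I_2|)$-improving node for $I_1$, and this node is $k$-improving for $I$.

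(ii) By Lemma~\ref{lem:least}, $|X_1|=|Y_1|=a$ and $|X_2|=|Y_2|=b$ for some $a$ and $b$. Moreover, $X_1$ and $Y_1$ are peaks in the same component of $\TAR_{k-b}(G_1)$, and $X_2$ and $Y_2$ are peaks in the same component of $\TAR_{k-a}(G_2)$. By induction and~(\ref{eq:lift}), we can go from $X$ via $Y_1\cup X_2$ to $Y$ in at most $2a+2b$ steps.
\end{proof}

\begin{thm}
\label{thm:diameter}
If $A\tar_k B$ in a cograph $G$ with $n$ vertices, then $A$ and $B$ have distance at most $4n-|A|-|B|$ in $\TAR_k(G)$.
\end{thm}

\begin{proof}
Starting from $A$, make moves at $k$-improving nodes for as long as possible. By Lemma~\ref{lem:climb}(i), this ends in a $k$-peak $X$.

Suppose that some move removes a vertex $z$. We claim that after this move and after every later one, the current set $I$ satisfies $I_y=S(y)$ for some node $y$ with $z\in V_y\bs S(y)$. At first, $y$ is the node of the move that removed $z$. Let $x$ be the node of the next move. Since $I_y$ is already maximum in $G_y$, the node $x$ is neither $y$ nor a descendant of $y$. If $V_x$ and $V_y$ are disjoint, we keep $y$. Otherwise $x$ is an ancestor of $y$. Then $z\notin S(x)$ by~(\ref{eq:nested}), and $x$ takes over the role of $y$. This proves the claim, so $z$ is never added again.

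It follows that only vertices outside $A$ are added and only vertices outside $X$ are removed, each at most once. So we reach $X$ in at most $2n-|A|-|X|$ steps. In the same way, $B$ reaches a $k$-peak $Y$ in at most $2n-|B|-|Y|$ steps. By Lemma~\ref{lem:climb}(ii), at most $|X|+|Y|$ steps lead from $X$ to $Y$. The three bounds add up to $4n-|A|-|B|$.
\end{proof}

Together with Lemma~\ref{lem:TJ}, this gives:

\begin{corol}
Let $G$ be a cograph with $n$ vertices. Every component of $\TAR_k(G)$ has diameter at most $4n-2k$. If two independent sets of size $k$ are connected by token jumps, then $2n-k$ jumps suffice.
\end{corol}

\section{Discussion}
\label{sec:discussion}

We obtained the algorithm, the characterization and the diameter bound of~\cite{B14} from Lemmas~\ref{lem:cap} and~\ref{lem:least}. We did not recover the linear running time that~\cite{BB14} achieves in the special case of cographs.

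The union lemmas use no property of independent sets, except that a set is feasible exactly when both of its parts are. They therefore apply to the addition and removal of elements in any product of two finite set families. They may also help with decompositions that have further operations besides union and join. One candidate is the family of graphs with few induced $P_4$'s, for which Busolini and Valencia-Pabon~\cite{BV26} recently solved the token sliding problem and asked about the TJ and TAR models.

\end{document}
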